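# Proper holomorphic images of bounded symmetric domains: the classification in every multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Zwonek classified the domains that are images of bounded symmetric domains under proper holomorphic maps of multiplicity two. We classify the images and the maps in every multiplicity, for every bounded symmetric domain and every normal target. We also determine the automorphisms of the images and the proper surjections between them. Finally, when the source has no factor $\mathbb B_2$, we determine which smooth images satisfy Lempert's theorem.

## 1. Introduction

Bounded symmetric domains are taken in their convex balanced (Harish-Chandra) realizations. We write $\mathbb D$ for the disc, $\mathbb B_n$ for the ball, and $L_n$ for the Lie ball, which is the unit ball of the norm given by
$$\|z\|_L^2=|z|^2+\sqrt{|z|^4-|z\bullet z|^2},\qquad z\bullet z=\textstyle\sum z_j^2 .$$
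A *proper image* of $D$ is a normal complex space $X$ admitting a proper holomorphic surjection $D\to X$.

### Previous results

For **irreducible** $D$ of dimension at least two, proper maps are known to be quotient maps by finite groups. This is due to Rudin [Ru] and Bedford–Bell [BB] for the ball, to Meschiari [Me2] for the classical domains, and to Mok–Ng–Tu [MNT] for rank at least two and arbitrary normal targets.

For **reducible** $D$ this statement fails, because a disc factor carries Blaschke products that are not quotient maps. Maps whose target is again symmetric have been studied, for example in [RS, BJ, Se]. For general targets, the best classification I know is that of Ghosh and Zwonek [GZ]; see also the account in [GS, §2.1]. It assumes that the multiplicity is two and that the target is a domain in $\mathbb C^n$. Up to symmetric factors, the images are then an ellipsoid or one of the domains
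$$\mathbb L_n=\{(z_1^2,z_2,\dots,z_n):z\in L_n\},\qquad n\ge2 .$$
Here $\mathbb L_2$ is the symmetrized bidisc and $\mathbb L_3$ is the tetrablock, up to biholomorphism. The proof uses the fact that a map of multiplicity two is automatically Galois.

Automorphisms and proper self-maps are known for particular images, among them $\mathbb L_n$ [GZ], the symmetrized polydisc [EZ] and symmetric powers of balls [CG]. Edigarian [E2] proved that Lempert's theorem holds on every $\mathbb L_n$. It fails on the symmetrized polydisc in dimension at least three [NPZ].

### New results

A *Blaschke map* between bounded symmetric domains is a map which, after the irreducible factors are reordered, is a Cartesian product of

- nonconstant finite Blaschke products between the disc factors, and
- biholomorphisms between the other factors.

A finite group $\Gamma$ of linear automorphisms of $D$ is *reduced* if no element $g\ne1$ changes only the coordinate of a single disc factor. Let $\pi_\Gamma:D\to D/\Gamma$ be the quotient map.

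**Theorem A.** Let $D$ be any bounded symmetric domain.

1. Every proper image of $D$ is biholomorphic to $D/\Gamma$ for a reduced group $\Gamma$.
2. If $\Gamma$ is reduced, every proper holomorphic surjection from a bounded symmetric domain $\widetilde D$ onto $D/\Gamma$ equals $\pi_\Gamma\circ F$ for a Blaschke map $F:\widetilde D\to D$. The map $F$ is unique up to left composition with elements of $\Gamma$.
3. For reduced $\Gamma$, the space $D/\Gamma$ determines the pair $(D,\Gamma)$ up to linear isomorphism.

This also describes every proper holomorphic map from $D$ into an arbitrary complex space, by passing to the normalization of its image.

Let $G(m,m,n)$ be the group of $n\times n$ monomial matrices whose nonzero entries are $m$-th roots of unity with product $1$.

**Theorem B.** A complex manifold is a proper image of a bounded symmetric domain if and only if it is biholomorphic to a finite product of spaces of the following kinds:

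1. an irreducible bounded symmetric domain;
2. $\mathbb B_n/W$, where $n\ge2$ and $W\subset U(n)$ is a nontrivial finite complex reflection group;
3. $L_n/W$, where $n\ge3$ and $W\subset O(n,\mathbb R)$ is a nontrivial finite real reflection group;
4. $\mathbb D^n/G(m,m,n)$, where $n\ge2$ and $m\ge1$.

The factors are unique up to order. So are their data: $n$ and the conjugacy class of $W$, or the pair $(m,n)$.

The multiplicity of $\pi_\Gamma\circ F$ is $|\Gamma|\deg F$. Setting it equal to two recovers the list of [GZ].

**Theorem C.** Let $X=D/\Gamma$ and $X_i=D_i/\Gamma_i$, with all groups reduced.

1. The proper holomorphic surjections $X_1\to X_2$ are exactly the maps induced by Blaschke maps $F:D_1\to D_2$ with $F\Gamma_1\subset\Gamma_2F$.
2. $\operatorname{Aut}(X)\cong N(\Gamma)/\Gamma$, where $N(\Gamma)$ is the normalizer in $\operatorname{Aut}(D)$. The space $X$ is homogeneous if and only if $\Gamma=\{1\}$.
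3. Every proper holomorphic self-map of $X$ is an automorphism if and only if $D$ has no disc factor.

Let $c_X$ be the Carathéodory distance and $l_X$ the Lempert function. Let $\gamma_X$ and $\kappa_X$ be the infinitesimal Carathéodory and Kobayashi metrics.

**Theorem D.** Let the manifold $X$ be a proper image of a bounded symmetric domain with no factor $\mathbb B_2$. The following are equivalent:

1. $c_X=l_X$;
2. $\gamma_X=\kappa_X$;
3. $X$ is biholomorphic to a product of bounded symmetric domains, convex ellipsoids $\{\sum_{j\le k}|w_j|+\sum_{j>k}|w_j|^2<1\}$, and domains $\mathbb L_n$.

Thus, under this hypothesis, higher multiplicity produces no new nonconvex Lempert domains beyond products involving the $\mathbb L_n$. The hypothesis cannot be dropped (Remark 7). I do not decide which quotients of $\mathbb B_2$ satisfy Lempert's theorem. Theorems A–C have no exceptions.

## 2. Results used

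**(F1) Finite maps** [GR]. A proper holomorphic surjection $f:D\to X$ onto a normal space is finite. Outside a nowhere dense analytic set $A\subset X$ containing the singular locus, it is an unbranched covering with $\deg f$ sheets. Degrees multiply under composition. A finite surjection of degree one between connected normal spaces is biholomorphic. Finite quotients $D/\Gamma$ are normal.

**(F2) Symmetric domains** [Lo]. The closure $\overline D$ is the disjoint union of its *faces*, namely $D$ and the holomorphic arc components of $\partial D$.

- Each face is a convex bounded symmetric domain in a complex affine subspace. Faces of a product are products of faces.
- A holomorphic map from a connected manifold into $\overline D$ takes values in one face.
- The zero-dimensional faces are the points of the Shilov boundary $S(D)$. This is a generic real-analytic submanifold. Hence a holomorphic function on a connected open set $U$ meeting $S(D)$ is zero if it vanishes on $U\cap S(D)$.

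Every finite subgroup of $\operatorname{Aut}(D)$ has a fixed point. A biholomorphism between symmetric domains that fixes $0$ is linear and carries irreducible factors to irreducible factors.

**(F3) Local rigidity** (Alexander [Al] for the ball; Tumanov–Khenkin [TK] for higher rank, see also [MN]). Let $\Omega$ be irreducible of dimension at least two. Let $g$ be biholomorphic on a small ball $U$ centred on $S(\Omega)$, with $g(U\cap\Omega)=g(U)\cap\Omega$. Then $g|_{U\cap\Omega}$ extends to an automorphism of $\Omega$.

**(F4) Reflection groups** (Chevalley, Shephard–Todd, Steinberg; see [LT]). A reflection is a linear map of finite order whose fixed space is a hyperplane. For finite linear $\Gamma$, the quotient $D/\Gamma$ is smooth if and only if $\Gamma$ is generated by reflections. In that case:

- The invariant polynomials are freely generated by homogeneous $\theta_1,\dots,\theta_n$, of degrees $d_i$. These can be chosen real if $\Gamma$ is real. The map $\theta=(\theta_i)$ identifies $\mathbb C^n/\Gamma$ with $\mathbb C^n$.
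- The group contains exactly $\sum(d_i-1)$ reflections.
- The stabilizer of any vector is generated by reflections.

**(F5) Existence of reflections** (Gottschling [Go], Meschiari [Me1]). An irreducible bounded symmetric domain preserved by a reflection is linearly isomorphic to a ball or a Lie ball. For $n\ge3$, the linear automorphisms of $L_n$ are the maps $\omega U$ with $|\omega|=1$ and $U\in O(n,\mathbb R)$.

## 3. Branches near the Shilov boundary

Let $f_i:D_i\to X$, $i=1,2$, be proper holomorphic surjections from bounded symmetric domains onto a normal space. Both domains have dimension $n=\dim X$. Choose $A$ as in (F1) for both maps. Put $D_i^\circ=D_i\setminus f_i^{-1}(A)$ and $\mu=\deg f_2$.

Near each point of $D_1^\circ$ there are exactly $\mu$ holomorphic solutions $F_1,\dots,F_\mu$ of $f_2\circ F=f_1$. We call them *branches*. They are locally biholomorphic, take distinct values, and continue along every path in $D_1^\circ$.

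The first lemma uses Bell's Bergman-space method for circular domains [Be].

**Lemma 1.** There is $p\in S(D_1)$ near which the $\mu$ branches are single-valued, and each extends to a biholomorphic map $F$ on a neighbourhood $U$ of $p$ with
$$F(U\cap D_1)=F(U)\cap D_2. \tag{1}$$

*Proof.* Put $J_j=\det F_j'$. For $\phi$ in the Bergman space $A^2(D_2)$ define
$$T\phi=\sum_j J_j\cdot(\phi\circ F_j)\quad\text{on }D_1^\circ .$$
Define $T'$ in the same way with $f_1$ and $f_2$ interchanged. Cauchy–Schwarz and change of variables give, for open $K\subset D_2$,
$$\|T'\psi\|_{L^2(K)}\le C\|\psi\|_{L^2(f_1^{-1}f_2(K))}, \tag{2}$$
and likewise for $T$. Square-integrable holomorphic functions extend across proper analytic subsets, so $T$ and $T'$ act between the Bergman spaces. Change of variables also gives $\langle T\phi,\psi\rangle=\langle\phi,T'\psi\rangle$.

*Extension of $T\phi$.* By properness, choose $r<1$ with $f_1^{-1}f_2(\frac12\overline D_2)\subset rD_1$. Let $\phi$ be a homogeneous polynomial. On a balanced domain, homogeneous polynomials of different degrees are orthogonal. Hence $\langle\phi,u\rangle_{D_2}$ is a fixed multiple of $\langle\phi,u\rangle_{\frac12D_2}$ for $u\in A^2(D_2)$. By (2),
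$$|\langle T\phi,\psi\rangle|\le C_\phi\|\psi\|_{L^2(rD_1)} .$$
Expand $T\phi=\sum u_d$ in homogeneous polynomials and take $\psi=u_d$. This gives $\|u_d\|_{L^2(D_1)}\le C_\phi r^{d+n}$. Fix $1<R<1/r$. The series then converges in $L^2(RD_1)$. So $T\phi$ extends holomorphically to $RD_1$ for every polynomial $\phi$.

*Extension of the branches.* Choose a linear form $\ell$ separating the values of the branches at some point. Put
$$t_j=\ell\circ F_j,\qquad s_k=T(\ell^k)=\sum_jJ_jt_j^k,\qquad \Delta=\prod_{i<j}(t_i-t_j)^2 .$$
The function
$$H=\det(s_{k+l})_{0\le k,l<\mu}=\Delta\prod_jJ_j \tag{3}$$
is holomorphic on $RD_1$ and not identically zero.

The coefficients of $\prod_j(t-t_j)=t^\mu+\sum_{l<\mu}c_lt^l$ satisfy $s_{k+\mu}+\sum_lc_ls_{k+l}=0$. By Cramer's rule, each $Hc_l$ extends holomorphically to $RD_1$. So does $H^N\Delta$ for large $N$. By (F2), there is $p\in S(D_1)$ at which $H$ and $H^N\Delta$ are nonzero.

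On a small ball $U$ about $p$, the roots $t_j$ are distinct holomorphic functions, and they label the branches. The Vandermonde systems
$$\sum_jJ_jt_j^k=s_k,\qquad \sum_j J_j\,(w_i\circ F_j)\,t_j^k=T(w_i\ell^k),\qquad 0\le k<\mu,$$
where $w_i$ are the coordinates on $D_2$, extend $J_j$ and $J_jF_j$ to $U$. By (3), $J_j$ has no zeros there. Hence each branch $F$ extends to $U$, and is biholomorphic after shrinking $U$.

*Proof of (1).* Properness of $f_2$ gives $F(U\cap D_1)\subset D_2$. Properness of $f_1$ gives $F(U\cap\partial D_1)\subset\partial D_2$. Let $V\subset F(U)$ be a ball about $F(p)$. The connected set $F^{-1}(V\cap D_2)$ meets $D_1$ and misses $\partial D_1$, so it lies in $D_1$. Replace $U$ by $F^{-1}(V)$. ∎

The next proof applies to faces a scaling argument of Wong–Rosay type, used for whole domains in [BJ].

**Lemma 2.** Let $F$ be biholomorphic near $p\in S(D_1)$ and satisfy (1). After reordering, the irreducible decompositions are $D_1=\prod_{i=1}^s\Omega_i$ and $D_2=\prod_{i=1}^s\Omega_i'$ with $\Omega_i\cong\Omega_i'$, and near $p$
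$$F(z)=(g_1(z_1),\dots,g_s(z_s)).$$
If $\dim\Omega_i\ge2$, then $g_i$ extends to a biholomorphism $\Omega_i\to\Omega_i'$.

*Proof.* Take $U$ connected. By (1), $F(U\cap\overline D_1)=F(U)\cap\overline D_2$. Let $a\in U\cap S(D_1)$ and $b=F(a)$. No nonconstant analytic disc in $\overline D_1$ passes through $a$. The same then holds for $b$ in $\overline D_2$, so $b\in S(D_2)$.

Fix $i$. Let $\Phi\cong\Omega_i$ be the face obtained by letting $z_i$ range over $\Omega_i$ and setting $z_l=a_l$ for $l\ne i$. Intersections of faces with balls are connected. By (F2), applied to $F$ and then to $F^{-1}$, the map $F$ therefore carries the germ of $\Phi$ at $a$ onto the germ at $b$ of a face $\Psi$ of $\overline D_2$.

We claim that $\Phi\cong\Psi$. Fix $x\in\Phi$ and $y\in\Psi$, and let $z_\nu\to a$ in $\Phi$. Choose $\alpha_\nu\in\operatorname{Aut}\Phi$ and $\beta_\nu\in\operatorname{Aut}\Psi$ with $\alpha_\nu(x)=z_\nu$ and $\beta_\nu(y)=F(z_\nu)$. Montel's theorem and (F2) show that $\alpha_\nu\to a$ and $\beta_\nu\to b$ locally uniformly. Thus the maps
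$$\beta_\nu^{-1}F\alpha_\nu,\qquad \alpha_\nu^{-1}F^{-1}\beta_\nu$$
are eventually defined on any compact subset of $\Phi$ and $\Psi$, respectively. Along a subsequence they converge. The limits send $x$ to $y$ and $y$ to $x$, so by (F2) they take values in $\Psi$ and $\Phi$. They are mutually inverse, which proves the claim.

So $\Psi$ is irreducible. It is also a product of faces of the irreducible factors $\Omega_j'$ of $D_2$, so only one of these faces has positive dimension. Let $F^j$ be the component of $F$ belonging to $\Omega'_j$. By continuity, at most one of the matrices $\partial F^j/\partial z_i$ is nonzero at $a$.

Consequently, for $j\ne j'$, the product of an entry of $\partial F^j/\partial z_i$ and an entry of $\partial F^{j'}/\partial z_i$ vanishes on $U\cap S(D_1)$. It therefore vanishes on $U$. So there is exactly one $j=\sigma(i)$ with $\partial F^j/\partial z_i\not\equiv0$.

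The map $\sigma$ is onto because $F'$ is invertible. The same argument for $F^{-1}$ shows that the numbers of factors agree. Hence $\sigma$ is a bijection, and we reorder so that it is the identity.

Now $F$ has the stated form, and each $g_i$ is locally biholomorphic. Thus $\dim\Omega_i'=\dim\Omega_i$, and the nontrivial factor of $\Psi$ is all of $\Omega_i'$. So $\Omega_i\cong\Omega_i'$, and by (F2) the isomorphism may be taken linear. Each $g_i$ inherits (1), and (F3) gives the last assertion. ∎

## 4. Proof of Theorem A

It remains to control the one-variable components $g_i$, which may be multivalued. We show that they are single-valued when $f_2$ has least possible degree.

Call a proper surjection $f:D\to X$ *reduced* if the following holds for each disc factor, written $D=\mathbb D\times D^\flat$: the identity is the only holomorphic map $\chi$ from a subdomain of $\mathbb D$ into $\mathbb D$ satisfying
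$$f(\chi(t),y)\equiv f(t,y). \tag{4}$$
By the identity theorem, (4) holds as soon as it holds on a nonempty open set.

For $f=\pi_\Gamma$, a map $(\chi,\mathrm{id})$ satisfying (4) coincides with an element of $\Gamma$, since a domain is not a finite union of proper analytic subsets. So $\pi_\Gamma$ is reduced if and only if $\Gamma$ is.

**Lemma 3.** If $f$ is not reduced, then $f=f^\flat\circ(B\times\mathrm{id})$, where $B$ is a finite Blaschke product of degree at least two and $f^\flat:D\to X$ is a proper holomorphic surjection.

*Proof.* Suppose (4) holds with $\chi\ne\mathrm{id}$. The set
$$\mathcal R=\{(s,t)\in\mathbb D^2: f(s,y)=f(t,y)\text{ for all }y\}$$
is an analytic equivalence relation. Its two projections are proper, because $f(\cdot,y)$ is proper.

Outside a closed discrete set $E\subset\mathbb D$, both projections are unbranched coverings of some degree $d$. We have $d\ge2$, since $\mathcal R$ contains the diagonal and the graph of $\chi$. By properness we may enlarge $E$ to a closed discrete union of equivalence classes. The class of $t\notin E$ then consists of $d$ distinct points $\chi_1(t),\dots,\chi_d(t)$, and the $\chi_j$ are locally biholomorphic.

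Choose $c\notin E$ and put
$$B(t)=\prod_{j=1}^d\frac{\chi_j(t)-c}{1-\bar c\,\chi_j(t)} .$$
This bounded function extends across $E$. By properness, $|B(t)|\to1$ as $|t|\to1$, so $B$ is a finite Blaschke product. Since $\mathcal R$ is closed, the zeros of $B$ are exactly the $d$ points equivalent to $c$. They are simple, so $\deg B=d$.

The function $B$ is constant on each class outside $E$. Each such class is therefore a full fibre of $B$. Since $B$ is open and $\mathcal R$ is closed, $B(s)=B(t)$ implies $(s,t)\in\mathcal R$ for all $s,t\in\mathbb D$.

Hence $f=f^\flat\circ(B\times\mathrm{id})$ with $f^\flat$ continuous, proper and surjective. It is holomorphic away from the critical values of $B$, and so everywhere by Riemann's extension theorem. ∎

**Lemma 4.** If $f_2$ is reduced, each of the $\mu$ branches in Lemma 1 extends to a Blaschke map $F:D_1\to D_2$ with $f_2\circ F=f_1$.

*Proof.* By Lemma 2 the branch splits, and its components on the factors other than discs extend. Single out one disc variable and write
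$$F(t,y)=(g(t),G(y))$$
near a point $(t_0,y_0)\in D_1^\circ$. The set $\Sigma=\{t:(t,y_0)\in D_1^\circ\}$ is the complement of a closed discrete subset of $\mathbb D$.

Continue $F$ along paths in $\Sigma\times\{y_0\}$. The product form persists, because it is expressed by the vanishing of partial derivatives. The germ of $G$ at $y_0$ does not change. So $g$ continues along every path in $\Sigma$, and a loop produces a branch $(\tilde g(t),G(y))$. Then
$$f_2(\tilde g(t),G(y))=f_1(t,y)=f_2(g(t),G(y)).$$
The maps $g$ and $G$ are locally biholomorphic, so $\chi=\tilde g\circ g^{-1}$ satisfies (4) for $f_2$. Since $f_2$ is reduced, $\tilde g=g$.

Thus $g$ is single-valued on $\Sigma$, with values in $\mathbb D$. It extends to a holomorphic map $\mathbb D\to\mathbb D$.

Doing this for each disc variable extends $F$ to $D_1$, and $f_2\circ F=f_1$ by the identity theorem. Since $f_1$ is proper, so is $F$. Its disc components are therefore finite Blaschke products. ∎

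*Proof of Theorem A.*

(1) Choose a proper surjection $\pi:D\to X$ of least degree $\mu$. By Lemma 3 it is reduced. Lemma 4 with $f_1=f_2=\pi$ gives $\mu$ distinct Blaschke maps $F$ with $\pi\circ F=\pi$. Comparing degrees shows that they are automorphisms.

So the deck group $\Gamma$ of $\pi$ has order $\mu$. The induced map $D/\Gamma\to X$ has degree one and is biholomorphic. After composing $\pi$ with an automorphism, $\Gamma$ fixes $0$ and is linear. The map $\pi$ still has least degree, so $\Gamma$ is reduced.

(2) Apply Lemma 4 with $f_2=\pi_\Gamma$. If $F$ is one lift, the maps $gF$ with $g\in\Gamma$ are distinct and exhaust the $|\Gamma|$ branches. This gives uniqueness.

(3) Let $h:D_1/\Gamma_1\to D_2/\Gamma_2$ be biholomorphic, with both groups reduced. By (2), $h\pi_{\Gamma_1}=\pi_{\Gamma_2}F$, so $|\Gamma_1|=|\Gamma_2|\deg F$. By symmetry $|\Gamma_1|=|\Gamma_2|$. Thus $F$ is biholomorphic, and it conjugates the deck groups: $F\Gamma_1F^{-1}=\Gamma_2$.

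The group $\Gamma_2$ fixes $0$ and $F(0)$. It therefore fixes the midpoint of the unique Bergman geodesic joining them. The symmetry $\tau$ at that midpoint commutes with $\Gamma_2$. So $\tau F$ fixes $0$, is linear, and conjugates $\Gamma_1$ to $\Gamma_2$. ∎

## 5. Proofs of Theorems B and C

*Proof of Theorem B.* The listed products are smooth proper images by (F4).

Conversely, by Theorem A and (F4), a smooth image is $D/\Gamma$ with $\Gamma$ reduced and generated by reflections. Write $\mathbb C^n=\bigoplus V_i$ according to the irreducible factors, and let $\sigma\in\Gamma$ be a reflection.

Suppose first that $\sigma$ preserves every $V_i$. Then it acts nontrivially on exactly one of them. That factor is not a disc, because $\Gamma$ is reduced.

Suppose instead that $\sigma V_i\ne V_i$ for some $i$. Then $\sigma-1$ is injective on $V_i$, so $\dim V_i=1$. A cycle of $k$ coordinate axes contributes at least $k-1$ to the rank of $\sigma-1$. Hence $\sigma$ has the form
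$$(z_i,z_j)\mapsto(\omega z_j,\bar\omega z_i),\qquad|\omega|=1, \tag{5}$$
with all other coordinates fixed.

Join two disc factors by an edge when $\Gamma$ contains a reflection (5) exchanging them. Then $\Gamma$ is a direct product of reflection groups, each acting on one block. A block is either a single factor of dimension at least two or a connected component of this graph. Blocks with trivial group give type 1.

By (F5), a single factor with nontrivial group is a ball, giving type 2, or $L_n$ with $n\ge3$. If $\omega U$ is a reflection of $L_n$, the real matrix $U$ has the eigenvalue $\bar\omega$ with multiplicity $n-1>n/2$. So $\omega=\pm1$ and the reflection is real. This gives type 3.

Now take a component with $n\ge2$ vertices and group $W$. Rotate the coordinates along a spanning tree so that one reflection on each of its edges has $\omega=1$. Then $W$ contains the symmetric group $S_n$. The numbers $\omega$ with $\operatorname{diag}(\omega,\bar\omega,1,\dots,1)\in W$ form a finite group, say the $m$-th roots of unity. These matrices and $S_n$ generate $G(m,m,n)$, so $G(m,m,n)\subset W$. Multiplying any generator (5) by the corresponding transposition shows that $\omega^m=1$. Hence $W=G(m,m,n)$, which is type 4.

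The blocks are the orbits of $\Gamma$ on the set of irreducible factors. Uniqueness therefore follows from Theorem A(3), from (F5), and from $|G(m,m,n)|=m^{n-1}n!$. ∎

*Proof of Theorem C.*

(1) Given $\phi:X_1\to X_2$, Theorem A(2) gives $\phi\pi_{\Gamma_1}=\pi_{\Gamma_2}F$. For $g\in\Gamma_1$ the map $Fg$ is another lift, so $Fg\in\Gamma_2F$. Conversely, every such $F$ descends to a proper surjection.

(2) The proof of Theorem A(3) shows that automorphisms of $X$ lift to elements of $N(\Gamma)$, uniquely modulo $\Gamma$. Every element of $N(\Gamma)$ descends. Moreover, $N(\Gamma)$ preserves the fixed set of $\Gamma$, which is nonempty and proper if $\Gamma\ne\{1\}$. In that case $X$ is not homogeneous.

(3) A proper self-map of $X$ is finite, and hence surjective because $X$ is irreducible. If $D$ has no disc factor, its lift is an automorphism. The self-map then has degree one.

Now let $D=\mathbb D^k\times D'$, where $k\ge1$ and $D'$ has no disc factor. In each $\Gamma$-orbit of coordinate axes of $\mathbb C^k$, choose the unit basis vectors from a single $\Gamma$-orbit of vectors. Every nonzero matrix entry of the action on $\mathbb C^k$ is then an eigenvalue of an element of $\Gamma$. It is therefore an $N$-th root of unity, where $N=|\Gamma|$. So
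$$(z_1,\dots,z_k,z')\mapsto(z_1^{N+1},\dots,z_k^{N+1},z')$$
commutes with $\Gamma$. It induces a proper self-map of $X$ of degree $(N+1)^k>1$. ∎

## 6. Proof of Theorem D

Identify a smooth image with the bounded domain $X=\theta(D)$, as in (F4). Let $\|\cdot\|_D$ be the norm with unit ball $D$, and put
$$M(\theta(z))=\|z\|_D,\qquad \lambda\cdot x=(\lambda^{d_1}x_1,\dots,\lambda^{d_n}x_n).$$
The function $M$ is continuous, and it is plurisubharmonic off the critical values of $\theta$, hence everywhere. We have $M(\lambda\cdot x)=|\lambda|M(x)$ and $X=\{M<1\}$. Let $V_d$ now denote the span of the coordinate axes with $d_i=d$.

**(3)⇒(1).** This follows from Lempert's theorem for convex domains, from [E2], and from the product property of $c$ and $l$ (see [JP]).

**(1)⇒(2).** Let $v\neq0$. We have $c_X(x,x+\varepsilon v)/\varepsilon\to\gamma_X(x;v)$ as $\varepsilon\downarrow0$ [JP]. So there are discs $\varphi_\varepsilon$ in $X$ with $\varphi_\varepsilon(0)=x$, $\varphi_\varepsilon(t_\varepsilon)=x+\varepsilon v$ and $t_\varepsilon/\varepsilon\to\gamma_X(x;v)$. A Montel limit $\varphi$ lies in $X$ by the maximum principle for $M$, and $\gamma_X(x;v)\varphi'(0)=v$. Thus $\kappa_X\le\gamma_X$. The reverse inequality always holds.

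**(2)⇒(3).** Each factor in Theorem B is a retract of $X$, so it inherits $\gamma=\kappa$. In particular, its Kobayashi metric is a norm at every point. We treat the factors separately, using two lemmas. The idea of comparing the metrics at the origin through weighted homogeneity goes back to the study of the symmetrized polydisc in [NPZ].

**Lemma 5.** Let $d$ be one of the degrees, with $2d>\max d_i$.

(a) $\kappa_X(0;v)=M(v)^d$ for $v\in V_d$.

(b) Suppose $\gamma_X=\kappa_X$, $z\in\partial D$ and $\theta(z)\in V_d$. Then there is an invariant homogeneous polynomial $P$ of degree $d$ with $P(z)=1=\max_{\overline D}|P|$.

*Proof.* (a) Linear discs give $\kappa_X(0;v)\le M(v)^d$. Conversely, let $\varphi:\mathbb D\to X$ satisfy $\varphi(0)=0$ and $\varphi'(0)\in V_d$. Its components of weight other than $d$ vanish to second order. Hence
$$\psi(\lambda)=\lambda^{-1}\cdot\varphi(\lambda^d)$$
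is holomorphic, with $\psi(0)=\varphi'(0)$. Since $M(\psi(\lambda))\le1/|\lambda|$, the maximum principle gives $M(\varphi'(0))\le1$.

(b) Put $v=\theta(z)$. Then $\gamma_X(0;v)=1$, so there is a holomorphic $h:X\to\mathbb D$ with $h(0)=0$ and $h'(0)v=1$. Let $P$ be the homogeneous part of degree $d$ of $h\circ\theta$. Cauchy's estimate gives $|P|\le1$ on $\overline D$. From $h(\theta(\lambda z))=h(\lambda^dv)$ we get $P(z)=1$. ∎

**Lemma 6.** A unitary reflection group whose degrees are all at most two is generated by involutions with mutually orthogonal roots, and these are its only reflections.

*Proof.* Suppose exactly $k$ degrees equal two. By (F4) there are exactly $k$ reflections $\sigma_i$. The other $n-k$ basic invariants are linear, so the fixed space has dimension $n-k$. The roots $\alpha_i$ are therefore linearly independent.

Each $\sigma_i$ has order two, since otherwise $\sigma_i^2$ would be another reflection with the same root. For $i\ne j$, the reflection $\sigma_i\sigma_j\sigma_i$ has root $\sigma_i\alpha_j=\alpha_j+c\alpha_i$. Independence forces $c=0$, so $\alpha_i\perp\alpha_j$. ∎

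### The factors $\mathbb D^n/G(m,m,n)$

The case $(m,n)=(1,2)$ is $\mathbb L_2$. We exclude all others.

The basic invariants are $z_1\cdots z_n$ and the first $n-1$ elementary symmetric functions of $z_1^m,\dots,z_n^m$. The degree $d=(n-1)m$ satisfies $2d>\max d_i$. Choose $a\in\mathbb C^{n-1}$ so that $a_1^m,\dots,a_{n-1}^m$ are the $(n-1)$-th roots of unity. Then $\theta(a,0)\in V_d$.

Lemma 5(b) gives a symmetric homogeneous polynomial $P$ with $P(a,0)=1$ and $|P|\le1$ on $\overline{\mathbb D}^n$. By the maximum principle, $P(a,t)\equiv1$. Hence $\partial_nP(a,t)\equiv0$.

Let $j<n$ and $|t|<1$. Rotating $a_j$ cannot increase $|P|$, so $a_j\partial_jP(a,t)$ is real. Being holomorphic in $t$, it is constant. At $t=a_j$, symmetry gives $\partial_jP=\partial_nP=0$. So all first derivatives of $P$ vanish at $(a,0)$. This contradicts Euler's identity.

### The factors $L_n/W$

Take $\theta$ with real coefficients, and let $d=\max d_i$.

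Suppose $d\ge3$. Choose a real $v\in V_d$ with $M(v)=1$, and $z$ with $\theta(z)=v$. The invariant $z\bullet z$ is a polynomial in the basic invariants of degree at most two, so $z\bullet z=0$. Thus $|z|^2=1/2$, and
$$|z+t\bar z|^2=\tfrac12(1+|t|^2),\qquad (z+t\bar z)\bullet(z+t\bar z)=t .$$
It follows that $\|z+t\bar z\|_L=\max(1,|t|)$.

For $P$ from Lemma 5(b), the maximum principle gives $P(z+t\bar z)\equiv1$. The coefficient of $t^d$ shows that $P(\bar z)=0$. But $\theta(\bar z)=\bar v=\theta(z)$, so $P(\bar z)=1$. This is a contradiction.

So $d\le2$. By Lemma 6, in real orthonormal coordinates we may take $\theta=(z_1^2,\dots,z_k^2,z_{k+1},\dots,z_n)$. If $k\ge2$, Lemma 5(a) gives
$$\kappa(0;e_1)=\kappa(0;-e_2)=1,\qquad \kappa(0;e_1-e_2)=\|(1,i,0,\dots,0)\|_L^2=4 .$$
This violates the triangle inequality. Hence $k=1$, and the factor is $\mathbb L_n$.

### The factors $X=\mathbb B_n/W$, $n\ge3$

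Fix a unit vector $p$, and choose coordinates with $p=e_n$. Its stabilizer $W'$ is a reflection group, with basic invariants $\theta'(z',z_n)=(\eta(z'),z_n)$. Put $X'=\theta'(\mathbb B_n)$, and write $\theta=\rho\circ\theta'$ with $\rho$ polynomial.

*Step 1: $\kappa_{X'}(0;\cdot)$ is a norm.* Let $U$ be a ball about $p$ with $wU\cap U=\emptyset$ for $w\in W\setminus W'$. Then $\rho$ maps $X'\cap\theta'(U)$ biholomorphically onto $X\cap\theta(U)$.

The function $\theta(z)\mapsto\max_{w\in W}\operatorname{Re}\langle wz,p\rangle$ is continuous and plurisubharmonic on $\mathbb C^n$. It attains its maximum over $\overline X$ only at $\theta(p)$. So every analytic disc in $\overline X$ through $\theta(p)$ is constant.

Fix $r<1$. By Montel's theorem, for $t<1$ close to $1$, every disc in $X$ centred at $\theta(tp)$ maps $r\mathbb D$ into $\theta(U)$. With $x_t=\theta'(tp)$, this gives for all $v$
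$$r\,\kappa_{X'}(x_t;v)\le\kappa_X(\rho(x_t);d\rho_{x_t}v)\le\kappa_{X'}(x_t;v).$$
The middle term is subadditive in $v$.

The ball automorphism $z\mapsto(\sqrt{1-t^2}\,z',z_n+t)/(1+tz_n)$ commutes with $W'$. It induces an automorphism of $X'$ taking $0$ to $x_t$. Therefore
$$r\,\kappa_{X'}(0;v_1+v_2)\le\kappa_{X'}(0;v_1)+\kappa_{X'}(0;v_2).$$
Let $r\to1$.

*Step 2: all degrees of $W'$ are at most two.* Put $N(\eta(z'))=|z'|$, so that $X'=\{(y,u):N(y)^2+|u|^2<1\}$. Let $d$ be the largest degree of $\eta$. Choose a vector $e$ of pure weight $d$ with $N(e)=1$.

Let $(y(\lambda),u(\lambda))$ be a disc in $X'$ centred at $0$, with derivative $(\alpha e,\beta)$ there. The function
$$N\big(\lambda^{-1}\cdot y(\lambda^d)\big)^2+|u(\lambda^d)/\lambda^d|^2$$
is subharmonic on $\mathbb D$ and at most $|\lambda|^{-2d}$. By the maximum principle its value at $0$ is at most one:
$$|\alpha|^{2/d}+|\beta|^2\le1 .$$
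By continuity, this holds whenever $\kappa_{X'}(0;(\alpha e,\beta))\le1$.

Linear discs show that $(e,0)$ and $(0,1)$ have Kobayashi length at most one. By Step 1, so does $(\varepsilon e,1-\varepsilon)$ for $0<\varepsilon<1$. Thus $\varepsilon^{2/d}+(1-\varepsilon)^2\le1$. Letting $\varepsilon\to0$ forces $d\le2$.

*Step 3.* Since $n\ge3$, any two reflections of $W$ fix a common unit vector. By Step 2 and Lemma 6, all reflections of $W$ are involutions, and distinct ones have orthogonal roots. So we may take $\theta=(z_1^2,\dots,z_k^2,z_{k+1},\dots,z_n)$, and $X$ is one of the stated ellipsoids. This completes the proof of Theorem D. ∎

**Remark 7.** The exclusion of $\mathbb B_2$ is necessary. The polynomials $u=(z_1^2+z_2^2)^2$ and $v=(z_1^2-z_2^2)^2$ are basic invariants of the nonabelian reflection group $G(4,2,2)$. They satisfy
$$|u|+|v|+|u-v|=2|z|^4 .$$
So $\mathbb B_2/G(4,2,2)$ is the convex domain $\{|u|+|v|+|u-v|<2\}$, on which Lempert's theorem holds. By Theorem A(3), it is not biholomorphic to any product in Theorem D(3).
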